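# A short proof of Steiner's theorem on mixed Gauss–Manin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner characterized the parameters for which the Euler–Koszul complex of an $A$-hypergeometric system arises from a rank one connection on the torus by a direct image and an exceptional direct image, in either order. We give a short proof of both characterizations and of their consequence for normal semigroups. The proof rests on one calculation: evaluating exponential-polynomial solutions at the origin turns the Euler operators into multiplication operators.

## 1. Introduction

### 1.1. Notation

Let $A$ be a $d\times n$ integer matrix with columns $a_j$. Assume that $\mathbb ZA=\mathbb Z^d$ and that $Q=\mathbb NA$ is pointed. Fix $\beta\in\mathbb C^d$.

Let $D$ be the Weyl algebra generated by the $x_j$ and $y_j=\partial/\partial x_j$. Grade $R=\mathbb C[y_1,\dots,y_n]$ by $\deg y_j=a_j$. Then $S=\mathbb C[Q]$ is a quotient of $R$ via $y_j\mapsto t^{a_j}$. Put
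$$T=\operatorname{Spec}\mathbb C[\mathbb Z^d]\ \subset\ X=\operatorname{Spec}S\ \subset\ V=\operatorname{Spec}R,\qquad L=\mathcal O_T\,t^{-\beta}.$$
We regard $D$ as the ring of differential operators on $V$, with $\partial/\partial y_j=-x_j$. This identification is the Fourier–Laplace transform, which we therefore omit from the notation.

Let $E_i=\sum_j a_{ij}x_jy_j$. For a graded $S$-module $M$, the *Euler–Koszul complex* $K(M)$ of [MMW] is the homological Koszul complex of the $d$ commuting endomorphisms
$$P\otimes m\longmapsto P\,(E_i+\alpha_i-\beta_i)\otimes m\qquad(m\in M_\alpha)$$
of $D\otimes_RM$. For a bounded complex $M$ we take the total complex. This functor is exact, because $D$ is free over $R$. Write $K=K(S)$. Its zeroth homology is the $A$-hypergeometric system $M_A(\beta)$.

A *face* $F$ is the set of indices of the columns lying on a face of $\mathbb R_{\ge0}A$. The full set is denoted $A$. The $T$-orbits in $X$ are
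$$O(F)=\{p\in X: p_j\ne0\iff j\in F\},$$
and $O(F)\subset\overline{O(G)}$ exactly when $F\subset G$. Write $M[F^{-1}]$ for the localization inverting the $y_j$ with $j\in F$, and put
$$Q_F=Q+\mathbb ZF,\qquad \Lambda_F=(\beta+\mathbb CF)\cap\mathbb Z^d,\qquad c_F=d-\dim\mathbb CF.$$
The local cohomology $H^\bullet_{O(F)}(S)$ is the cohomology of the Čech complex $\check C_F$ of $S[F^{-1}]=\mathbb C[Q_F]$ on the $y_j$ with $j\notin F$.

The *fiber support* $\operatorname{fSupp}N$ of a holonomic complex $N$ is the set of points at which its derived $\mathcal O$-module fiber is nonzero. The *cofiber support* $\operatorname{cofSupp}N$ is the fiber support of the dual $\mathbb DN$. We write $f_+$ for the direct image and $f_\dagger=\mathbb Df_+\mathbb D$.

### 1.2. The theorem

For a graded module $M$, let $\deg M=\{\alpha:M_\alpha\neq0\}$. Let $\operatorname{qdeg}M\subset\mathbb C^d$ be the union of the Zariski closures of $\deg M'$ over all finitely generated graded submodules $M'$. The *strongly resonant* and the *exceptional* parameters are
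$$\operatorname{sRes}(A)=\bigcup_j\operatorname{qdeg}\bigl(S[y_j^{-1}]/S\bigr),\qquad \mathcal E_A=-\bigcup_{i>0}\operatorname{qdeg}H^i(\omega^\bullet).$$
Here $\omega^\bullet$ is Ishida's dualizing complex of $S$, recalled in §4. By [MMW], $\mathcal E_A$ is the set of rank-jumping parameters. Following Saito [Sa] and Steiner [St1], put
$$\mathsf E_F(\beta)=\{\lambda\in\mathbb CF/\mathbb ZF:\beta-\lambda\in Q_F\},\qquad 
\mathsf E^*_F(\beta)=\{\lambda\in\mathbb CF/\mathbb ZF:H^\bullet_{O(F)}(S)_{\beta-\lambda}\ne0\}.$$

- $\beta$ is *mixed Gauss–Manin* if each $\mathsf E_F(\beta)$ is empty or equals $\mathsf E_F(\beta')$ for some $\beta'\in\beta+\mathbb Z^d$ with $\beta'\notin\operatorname{sRes}(A)$.
- $\beta$ is *dual mixed Gauss–Manin* if $\beta\notin\mathcal E_A$ and each $\mathsf E^*_F(\beta)$ is empty or equals $-\mathsf E_F(-\beta')$ for some $\beta'\in\beta+\mathbb Z^d$ with $-\beta'\notin\operatorname{sRes}(A)$.

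For an open set $U\subset V$ containing $T$, let $\iota:T\to U$ and $\varpi:U\to V$ be the inclusions.

**Theorem 1** (Steiner [St1, Theorems 8.19 and 8.17]).

**(I)** *The following are equivalent.*

- (a) *$\beta$ is mixed Gauss–Manin.*
- (b) *$K\cong\varpi_\dagger\iota_+L$ for some open $U\supset T$.*
- (c) *$\operatorname{cofSupp}K$ is open in $X$, and $K\cong\varpi_\dagger\iota_+L$ for every open $U$ with $U\cap X=\operatorname{cofSupp}K$.*

**(II)** *The following are equivalent.*

- (a) *$\beta$ is dual mixed Gauss–Manin.*
- (b) *$K\cong\varpi_+\iota_\dagger L$ for some open $U\supset T$.*
- (c) *$\operatorname{fSupp}K$ is open in $X$, and $K\cong\varpi_+\iota_\dagger L$ for every open $U$ with $U\cap X=\operatorname{fSupp}K$.*

Two points differ from the wording of [St1]. The openness in (c) is implicit there. Also, the displayed definition of $\mathcal E_A$ in the arXiv version lacks the minus sign, although its introduction and [St2] say that the rank-jumping set is meant. Section 6 shows that both readings are necessary.

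### 1.3. Previous work and what is new

Gelfand, Kapranov and Zelevinsky [GKZ] identified $M_A(\beta)$ with the direct image of $L$ for nonresonant $\beta$. Schulze and Walther [SW] proved that this holds exactly when $\beta\notin\operatorname{sRes}(A)$. Reichelt [Re] gave an analogue for the exceptional direct image. Okuyama [Ok] studied local cohomology along the orbits in the Cohen–Macaulay case.

The only proof of Theorem 1 that I know is Steiner's. It uses:

- the duality theorem for Euler–Koszul complexes;
- a formula for restriction to orbits, proved with graded injective resolutions;
- a formula for exceptional restriction, deduced by holonomic and Matlis duality;
- the Schulze–Walther theorem, and a counterpart for the exceptional direct image;
- an analysis of contiguity maps on each orbit.

The sequel [St2, §3] recognizes mixed direct images by their fiber and cofiber supports, but relies on [St1] to apply this to hypergeometric systems. We use that formal idea, in the form (F2) below.

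What is new is the proof, which uses none of the five listed ingredients. They are replaced by Lemma 3, an elementary calculation of cofibers. The lemma needs no finite generation, so we can apply it to $S$, to $\mathbb C[\mathbb Z^d]/S$ and to $\check C_F$. These three applications give everything required.

At the origin, the calculation is essentially that of Reichelt and Walther [RW, §2]. For finitely generated modules, its conclusion also follows from [St1, Theorem 7.4], which gives more information than Theorem 1 needs.

The proof also determines exactly which open sets $U$ work, whether or not they are $T$-stable (Proposition 5). No result of [St1] or [St2] is assumed.

## 2. Standard facts

We use Kashiwara's equivalence, base change and preservation of holonomicity [HTT, Chapters 1–3]. Let $N$ be a holonomic complex on a smooth variety, and let $k$ be the inclusion of an open subset $W$.

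**(F1)** *$N|_W=0$ if and only if $\operatorname{fSupp}N$ misses $W$, if and only if $\operatorname{cofSupp}N$ misses $W$.*

Indeed, near a general point of its support, a holonomic complex is the direct image, from a smooth closed subvariety, of a nonzero complex whose cohomology sheaves are vector bundles. So it has a nonzero fiber there. Duality preserves supports.

**(F2)** *The canonical map $N\to k_+(N|_W)$ is an isomorphism if and only if $\operatorname{fSupp}N\subset W$. For holonomic $N'$ on $W$,*
$$N\cong k_+N'\iff N|_W\cong N'\text{ and }\operatorname{fSupp}N\subset W,$$
$$N\cong k_\dagger N'\iff N|_W\cong N'\text{ and }\operatorname{cofSupp}N\subset W.$$

By base change, $k_+N'$ has zero fibers outside $W$. Now apply (F1) to the cone of the canonical map. The last line follows by duality.

**(F3)** *For $p\in V$, with maximal ideal $\mathfrak m_p\subset R$, put*
$$\delta_p=D/D\mathfrak m_p=\mathbb C[x]\,e^{p\cdot x}.$$
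*For $N$ on $V$, we have $p\in\operatorname{cofSupp}N$ if and only if $\operatorname{RHom}_D(N,\delta_p)\ne0$.*

Indeed, this complex is $\operatorname{RHom}_D(N,D)\otimes^{\mathbf L}_RR/\mathfrak m_p$, a shift of the fiber of $\mathbb DN$.

The next lemma is well known; see [MMW] and [SW, Proposition 2.1].

**Lemma 2.**

1. *$K(M)$ is supported on $X$, and $K(M[y_j^{-1}])=K(M)[y_j^{-1}]$.*
2. *$K$ is holonomic. Hence so are $K(\mathbb C[\mathbb Z^d]/S)$ and $K(\check C_F)$.*
3. *$K(\mathbb C[\mathbb Z^d])$ is the direct image of $L$ under $T\to V$.*

*Proof.* (1) Filter $D$ by degree in $x$. The successive quotients of $D\otimes_RM$ are sums of copies of $M$, which gives the first claim. The second follows from the Ore identity $D\otimes_RR[y_j^{-1}]=R[y_j^{-1}]\otimes_RD$.

(2) For the same filtration, $\operatorname{gr}K$ is the Koszul complex of the $d$ elements $\sum_ja_{ij}x_jy_j$ on $S[x]$. Over an orbit $O$, these are linear equations in $x$ of rank $\dim O$. There are finitely many orbits, so their zero set has dimension $n$. This set contains the characteristic variety of each $H_i(K)$, since $\operatorname{gr}H_i(K)$ is a subquotient of $H_i(\operatorname{gr}K)$. The other two complexes are built from finitely many localizations of $K$.

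(3) Trivialize the canonical bundles by $dy_1\cdots dy_n$ and $\prod_i dt_i/t_i$. The transfer bimodule is then $D\otimes_R\mathbb C[\mathbb Z^d]$, with $t_i\partial_{t_i}$ acting on the right by
$$P\otimes t^\alpha\longmapsto-P(E_i+\alpha_i)\otimes t^\alpha.$$
Tensor it with the Koszul resolution of $L=D_T/\sum_iD_T(t_i\partial_{t_i}+\beta_i)$. ∎

## 3. The main calculation

For a face $F$, choose a linear form $h:\mathbb Z^d\to\mathbb Z$ with $h(a_j)=0$ for $j\in F$ and $h(a_j)>0$ for $j\notin F$. Extend it linearly to $\mathbb C^d$.

**Lemma 3.** *Let $M$ be a bounded complex of arbitrary graded $S$-modules, and let $p\in O(F)$. Then*
$$\operatorname{RHom}_D(K(M),\delta_p)\ne0\iff H^\bullet(M[F^{-1}])_\alpha\neq0\ \text{ for some }\alpha\in\Lambda_F.$$

*Proof.* The pairing $(r,f)\mapsto(rf)(0)$ identifies $\delta_p$ with the $\mathfrak m_p$-power torsion submodule of the injective $R$-module $\operatorname{Hom}_{\mathbb C}(R,\mathbb C)$. Thus $\delta_p$ is injective over $R$. Moreover, for a module $M$, evaluation at $x=0$ gives
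$$\operatorname{Hom}_R(M,\delta_p)=\{\phi\in\operatorname{Hom}_{\mathbb C}(M,\mathbb C):\text{ for each }m,\ \phi(\mathfrak m_p^\ell m)=0\text{ for }\ell\gg0\}.\tag{1}$$
We have $(E_if)(0)=0$ for every $f\in\delta_p$. Therefore $\operatorname{RHom}_D(K(M),\delta_p)$ is the Koszul complex $C(M)$, on the space (1), of the operators
$$(\theta_i\phi)(m)=(\alpha_i-\beta_i)\,\phi(m)\qquad(m\in M_\alpha).$$
The functor $C$ is exact, turns direct sums into products, and extends to bounded complexes by totalization. The $y_j$ with $j\in F$ act invertibly on $\delta_p$, so we may assume $M=M[F^{-1}]$.

*Step 1: only degrees with $h(\alpha)=h(\beta)$ matter.* Suppose $M$ has no such degree. The operator $\sum_ih_i\theta_i$ multiplies $\phi|_{M_\alpha}$ by $h(\alpha-\beta)\neq0$. Division by these numbers preserves the condition in (1), because $\mathfrak m_p$ is homogeneous for the grading by $h$. So this operator is invertible. It is also null-homotopic on the Koszul complex, so $C(M)$ is acyclic.

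In general, let $M_>\subset M_\ge\subset M$ be the subcomplexes of $S$-modules formed by the degrees $\alpha$ with $h(\alpha-\beta)\in\mathbb Z_{>0}$ and $h(\alpha-\beta)\in\mathbb Z_{\ge0}$, respectively. We have just shown that $C(M_>)$ and $C(M/M_\ge)$ are acyclic. So we may replace $M$ by $M_\ge/M_>$. This does not change the components with degree in $\Lambda_F$.

*Step 2: split into cosets.* Now the $y_j$ with $j\notin F$ act by zero, and the others act invertibly. Hence
$$M\cong\bigoplus_\alpha M_\alpha\otimes_{\mathbb C}t^\alpha\mathbb C[\mathbb ZF],$$
where $\alpha$ runs over representatives of $\mathbb Z^d/\mathbb ZF$. Each $M_\alpha$ is a complex of vector spaces, so it can be replaced by its cohomology. It remains to treat $M=t^\alpha\mathbb C[\mathbb ZF]$.

*Step 3: a single coset.* The point $p$ defines a character $\gamma\mapsto p^\gamma$ of $\mathbb ZF$, with $p^{a_j}=p_j$. Write
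$$\phi(t^{\alpha+\gamma})=p^\gamma q(\alpha+\gamma).$$
For $j\in F$, the element $y_j-p_j$ acts on $q$ as $p_j$ times the finite difference in the direction $a_j$. Since $M$ is cyclic over $R[F^{-1}]$, one exponent $\ell$ in (1) serves for all $m$. So (1) says that all sufficiently high differences of $q$ vanish, that is, $q$ is a polynomial.

Thus $C(M)$ is the Koszul complex of the functions $z_i-\beta_i$ on the coordinate ring of the affine subspace $\alpha+\mathbb CF\subset\mathbb C^d$. If $\beta$ is not in this subspace, these functions generate the unit ideal and the complex is acyclic. If it is, the last cohomology group is $\mathbb C$. ∎

**Corollary 4.** *We have*
$$\operatorname{cofSupp}K=\bigcup_{\Lambda_F\cap Q_F\ne\emptyset}O(F),\qquad
\operatorname{cofSupp}K(\mathbb C[\mathbb Z^d]/S)=\bigcup_{\Lambda_F\not\subset Q_F}O(F),$$
$$\operatorname{fSupp}K=\bigcup_{\mathsf E_F^*(\beta)\neq\emptyset}O(F).$$
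*In particular, the fiber and cofiber supports of $K$ both contain $T=O(A)$.*

*Proof.* The first two formulas follow from (F3) and Lemma 3.

For the third, put $N=K(\check C_F)$. By Lemma 2, this is the Čech complex of $K[F^{-1}]$ on the $y_j$ with $j\notin F$. On the open set $W=\{y_j\neq0\text{ for all }j\in F\}$, it is supported on $O(F)$. At points of $O(F)$ it has the same fibers as $K$, because inverting a $y_j$ with $j\notin F$ kills those fibers. By (F1) and Lemma 3,
$$\operatorname{fSupp}K\text{ meets }O(F)\iff N|_W\ne0\iff\operatorname{cofSupp}N\text{ meets }O(F)\iff \mathsf E_F^*(\beta)\ne\emptyset.$$
Finally, $\operatorname{fSupp}K$ is a union of orbits, since the action of $T$ on $V$ preserves $X$ and each $E_i$. ∎

**Proposition 5.** *Let $U\subset V$ be any open set containing $T$.*

1. *$K\cong\varpi_\dagger\iota_+L$ if and only if $\operatorname{cofSupp}K\subset U$ and $\Lambda_F\subset Q_F$ whenever $O(F)$ meets $U$.*
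2. *$K\cong\varpi_+\iota_\dagger L$ if and only if $\operatorname{fSupp}K\subset U$ and $\Lambda_F\cap Q_F=\emptyset$ whenever $F\ne A$ and $O(F)$ meets $U$.*

*Proof.* Let $W=U\cap(\mathbb C^*)^n$, with inclusion $k:W\to U$. Then $T=X\cap W$ is closed in $W$. By Lemma 2, $K|_W$ is the direct image of $L$ under this closed embedding. The two kinds of direct image agree for a closed embedding, so
$$\iota_+L\cong k_+(K|_W),\qquad \iota_\dagger L\cong k_\dagger(K|_W).$$

(1) By (F2), the isomorphism holds if and only if $\operatorname{cofSupp}K\subset U$ and the canonical map $K|_U\to k_+(K|_W)$ is an isomorphism. This map is localization at $y_1\cdots y_n$, so its cone is $K(\mathbb C[\mathbb Z^d]/S)|_U$. Apply (F1) and Corollary 4.

(2) By (F2), applied to $\varpi$ and to $k$, the isomorphism holds if and only if $\operatorname{fSupp}K\subset U$ and $U\cap\operatorname{cofSupp}K\subset W$. Apply Corollary 4. ∎

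## 4. The definitions in terms of lattice points

It remains to match Proposition 5 with the definitions in §1.2. This involves no $D$-modules.

If $G$ is the smallest face containing a set $J$ of indices, then
$$Q+\mathbb ZJ=Q_G.\tag{2}$$
Indeed, some positive multiple of $\sum_{j\in J}a_j$ is a combination of all the columns in $G$ with positive integer coefficients.

The *Ishida complex* $\mho_F$ is $\bigoplus_{G\supset F}\mathbb C[Q_G]$, with the summand for $G$ in cohomological degree $c_F-c_G$. Its differentials are the inclusions, with the incidence signs of the face lattice. The dualizing complex $\omega^\bullet$ is the graded dual of the Ishida complex of the smallest face, indexed so that the dual $\mathbb C[Q_G]^\vee$ sits in cohomological degree $c_G$. Note that $\deg\mathbb C[Q_G]^\vee=-Q_G$.

The first assertion of the next lemma is Ishida's theorem [Is]. We include a proof because $Q_F$ need not be pointed.

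**Lemma 6.** *We have $H^i_{O(F)}(S)_\alpha\cong H^i(\mho_F)_\alpha$ for all $i$ and all $\alpha\in\mathbb Z^d$. In particular, $H^{c_F}_{O(F)}(S)_\alpha\ne0$ if and only if*
$$\alpha\notin Q_G\quad\text{for all faces }G\text{ with }F\subset G\ne A.\tag{3}$$
*In that case $H^i_{O(F)}(S)_\alpha=0$ for $i\ne c_F$.*

*Proof.* The case $F=A$ is trivial. Otherwise, let $\Pi\subset\mathbb R^d/\mathbb RF$ be the convex hull of the points $a_j/h(a_j)$ with $j\notin F$. Its faces $\Pi_G$ are indexed by the faces $G\supset F$, with $\Pi_F=\emptyset$. Let $\pi:\Delta\to\Pi$ be the affine surjection from the simplex with vertices $j\notin F$.

If $\alpha\in Q_F$, then $(\check C_F)_\alpha$ and $(\mho_F)_\alpha$ are the augmented cochain complexes of $\Delta$ and $\Pi$, and both are acyclic. Otherwise, let $\Pi'$ be the union of the $\Pi_G$ with $\alpha\notin Q_G$. By (2), the two complexes are the cellular cochain complexes of the pairs $(\Delta,\pi^{-1}\Pi')$ and $(\Pi,\Pi')$, both shifted by one. The fibers of $\pi$ are compact and convex, so these pairs have the same cohomology by the Vietoris–Begle theorem.

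Finally, the top cohomology of $\mho_F$ is $\mathbb C[\mathbb Z^d]/\sum_{F\subset G\neq A}\mathbb C[Q_G]$. Under (3), the top term is the only nonzero term of $(\mho_F)_\alpha$. ∎

**Lemma 7.**

1. *$\beta\notin\operatorname{sRes}(A)$ if and only if $\Lambda_F\subset Q_F$ for all $F$. Every coset of $\mathbb Z^d$ in $\mathbb C^d$ contains such a parameter.*
2. *$\beta\notin\mathcal E_A$ if and only if $H^i_{O(F)}(S)_\alpha=0$ for all $F$, all $\alpha\in\Lambda_F$ and all $i<c_F$.*

*Proof.* Every graded $S$-module $M$ satisfies
$$\operatorname{qdeg}M=\bigcup_F\bigl(\deg M[F^{-1}]+\mathbb CF\bigr).\tag{4}$$
Indeed, both sides turn directed unions and extensions into unions. A prime filtration therefore reduces (4) to a shifted face ring $t^\alpha\mathbb C[\mathbb NG]$, for which both sides equal $\alpha+\mathbb CG$.

(1) By (4), $\beta\in\operatorname{sRes}(A)$ if and only if there are $F$, $j$ and $\alpha\in\Lambda_F\setminus Q_F$ with $\alpha\in Q_F+\mathbb Za_j$. The last requirement can be dropped. Given $\alpha\in\Lambda_F\setminus Q_F$, enlarge $F$ to a face that is maximal with $\alpha\notin Q_F$. Then $F\ne A$, and by (2) any $j\notin F$ works.

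Each $\Lambda_F$ is a finite union of cosets of $\mathbb ZF$. Choose representatives of these cosets for all $F$. Since $Q$ generates $\mathbb Z^d$, some $b\in Q$ translates all of them into $Q$. Then $\Lambda_F+b\subset Q_F$ for all $F$, so $\beta+b\notin\operatorname{sRes}(A)$.

(2) On $\mathbb C[Q_G]^\vee$, the element $y_j$ is invertible if $j\in G$ and locally nilpotent otherwise. So $\omega^\bullet[F^{-1}]$ consists of the summands with $G\supset F$. Consequently $H^i(\omega^\bullet)[F^{-1}]_{-\alpha}$ is dual to $H^{c_F-i}(\mho_F)_\alpha$. Apply (4) and Lemma 6. ∎

By Lemma 7(1), parameters $\beta'$ of both kinds used in §1.2 exist. In either case the comparison set, $\mathsf E_F(\beta')$ or $-\mathsf E_F(-\beta')$, is all of $\{\lambda\in\mathbb CF/\mathbb ZF:\beta-\lambda\in\mathbb Z^d\}$. So $\beta$ is mixed Gauss–Manin if and only if, for every $F$,
$$\Lambda_F\cap Q_F\ne\emptyset\ \Longrightarrow\ \Lambda_F\subset Q_F.\tag{M}$$

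Likewise, by Lemma 7(2), $\beta$ is dual mixed Gauss–Manin if and only if the following holds whenever $\mathsf E^*_F(\beta)\neq\emptyset$: for every $\alpha\in\Lambda_F$, the cohomology $H^\bullet_{O(F)}(S)_\alpha$ is nonzero and concentrated in degree $c_F$. By Lemma 6, this says that, for every $F$,
$$\mathsf E_F^*(\beta)\ne\emptyset\ \Longrightarrow\ \Lambda_F\cap Q_G=\emptyset\ \text{ for all }G\text{ with }F\subset G\ne A.\tag{M*}$$

## 5. Proof of Theorem 1

In both parts, (c)⇒(b) is immediate. We use the formulas of Corollary 4 throughout.

**(I), (b)⇒(a).** Suppose $\Lambda_F\cap Q_F\ne\emptyset$. Proposition 5(1) gives $O(F)\subset U$, and then $\Lambda_F\subset Q_F$. This is (M).

**(I), (a)⇒(c).** The set $\Lambda_F\cap Q_F$ grows with $F$, so $\operatorname{cofSupp}K$ is open in $X$. If $U\cap X=\operatorname{cofSupp}K$, the condition of Proposition 5(1) is exactly (M).

**(II), (b)⇒(a).** Suppose $\mathsf E_F^*(\beta)\ne\emptyset$ and $F\subset G\neq A$. Proposition 5(2) gives $O(F)\subset U$. Since $U$ is open and $O(F)\subset\overline{O(G)}$, the set $U$ meets $O(G)$. The same proposition now gives
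$$\Lambda_F\cap Q_G\subset\Lambda_G\cap Q_G=\emptyset.$$
This is (M\*).

**(II), (a)⇒(c).** Suppose $\mathsf E_F^*(\beta)\ne\emptyset$, and pick $\alpha\in\Lambda_F$. By (M\*), $\alpha$ satisfies (3) for $F$, hence for every face $F'\supset F$. Since $\alpha\in\Lambda_{F'}$, Lemma 6 gives $\mathsf E^*_{F'}(\beta)\ne\emptyset$. So $\operatorname{fSupp}K$ is open in $X$. If $U\cap X=\operatorname{fSupp}K$, the condition of Proposition 5(2) is the case $G=F$ of (M\*). ∎

## 6. The normal case, and a remark on the statement

For a facet $G$, let $h_G$ be its primitive integral support function, nonnegative on $Q$.

**Corollary 8** (Steiner [St1, Lemma 9.1(c),(d) and Theorem 9.3]). *Suppose $S$ is normal. Then every $\beta$ is both mixed and dual mixed Gauss–Manin, and $K\cong M_A(\beta)$. Moreover:*

- *$O(F)\subset\operatorname{cofSupp}K$ if and only if $\Lambda_F\ne\emptyset$ and $h_G(\beta)\in\mathbb Z_{\ge0}$ for all facets $G\supset F$.*
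- *$O(F)\subset\operatorname{fSupp}K$ if and only if $\Lambda_F\ne\emptyset$ and $h_G(\beta)\in\mathbb Z_{<0}$ for all facets $G\supset F$.*

*Proof.* By normality,
$$Q_F=\{\alpha\in\mathbb Z^d:h_G(\alpha)\ge0\text{ for all facets }G\supset F\}.$$
Each of these $h_G$ has the constant value $h_G(\beta)$ on $\Lambda_F$. This gives (M) and the first description.

By Hochster's theorem [Ho], $S$ is Cohen–Macaulay, so $\mathcal E_A=\emptyset$. By Lemmas 6 and 7(2), $\mathsf E_F^*(\beta)\ne\emptyset$ if and only if some $\alpha\in\Lambda_F$ satisfies (3). Here (3) says that $h_G(\alpha)<0$ for all facets $G\supset F$, so it then holds for every $\alpha\in\Lambda_F$. This gives (M\*) and the second description.

Finally, the $d$ elements in the proof of Lemma 2(2) cut out a set of codimension $d$ in the spectrum of the Cohen–Macaulay domain $S[x]$. So $\operatorname{gr}K$ has no higher homology, and neither does $K$. ∎

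**Remark.** The two readings adopted after Theorem 1 are forced by the familiar example
$$A=\begin{pmatrix}1&1&1&1\\0&1&3&4\end{pmatrix},\qquad\beta=(1,2).$$
Here $Q$ consists of all lattice points of the cone except $\beta$, and $\mathcal E_A=\{\beta\}$. For both rays $F$ we have $\emptyset\neq\Lambda_F\subset Q_F$, so $\mathsf E_F^*(\beta)=\emptyset$. The complex $(\mho_\emptyset)_\beta$ is $0\to\mathbb C^2\to\mathbb C$, which is not acyclic. Thus $\operatorname{fSupp}K=T\cup\{0\}$, which is not open in $X$, and (II)(b) fails by Proposition 5(2).

Without the openness clause, (II)(c) would hold vacuously in this example. Without the minus sign in $\mathcal E_A$, (II)(a) would hold.
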